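\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsfonts,mathtools}
\usepackage{enumitem}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\RatCurves}{RatCurves}
\DeclareMathOperator{\rk}{rk}

\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bfP}{\mathbf P}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
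\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}, leftmargin=*}

\title[Minimal rational components of moduli of bundles]{Minimal rational components of moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the moduli space of stable bundles of rank $r$ and fixed determinant of degree $d$ prime to $r$ on a curve of genus $g\geq 2$, with $(g,r)\neq(2,2)$. We prove that $M$ has exactly one minimal rational component. It consists of Hecke curves unless $g=2$ and $d\equiv\pm1 \pmod r$. In the latter case $M$ is covered by projective spaces of dimension $2r-3$ with trivial normal bundle, and its variety of minimal rational tangents is a disjoint union of $r^2$ linear subspaces of dimension $2r-4$. This answers a question of Hwang on Hecke curves in genus two. It also shows that linear varieties of minimal rational tangents of arbitrarily large dimension occur on Fano manifolds of Picard number one other than projective spaces.
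\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the geometry of a Fano manifold of Picard number one is governed by the rational curves through a general point that cannot be broken. The moduli spaces of vector bundles on a curve are among the basic non-homogeneous examples where such curves can be described. In this paper we determine all their families. In genus two the answer differs from the one in higher genus, and it produces Fano manifolds of a kind which was expected not to exist.

\subsection{Motivation and question}

Let $X$ be a Fano manifold. An irreducible component $\cK$ of the normalized space $\RatCurves^n(X)$ of rational curves is a \emph{minimal rational component} if its members through a general point $x\in X$ form a non-empty proper family \cite{HM04}. Their tangent directions at $x$ sweep out the \emph{variety of minimal rational tangents} (VMRT for short) $\cC_x\subset \bfP(T_xX)$. A dominating component of minimal anti-canonical degree is a minimal rational component, but the definition itself does not ask that the degree be minimal.

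The VMRT is called \emph{linear} if it is a union of linear subspaces. This case is excluded in the Cartan--Fubini type extension theorem of \cite{HM04} and, when $\dim\cC_x>0$, in the rigidity theorem of \cite{Hw09}. The non-linearity conjecture, discussed in \cite{Hw07} and proved there when $b_4(X)=1$, predicts that projective spaces are the only Fano manifolds of Picard number one with a linear VMRT of positive dimension. Taken literally it has sporadic exceptions. A.~Iliev and L.~Manivel \cite{IM05} attached to the composition algebras of dimension $a=2,4,8$ Fano manifolds of Picard number one and index $a+1$, with three linear spaces $\bP^a$ through a general point. The lines in these spaces give linear VMRT's of dimension $1$, $3$ and $7$. We know of no example in the literature with $\dim\cC_x>7$.

Now let $C$ be a smooth projective curve of genus $g\geq2$, let $r\geq 2$, and let $\xi$ be a line bundle on $C$ whose degree $d$ is prime to $r$. The moduli space
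\[
M\coloneqq SU_C(r,\xi)
\]
of stable bundles of rank $r$ and determinant $\xi$ is a Fano manifold of Picard number one \cite{Ram73}. It is covered by the \emph{Hecke curves} of M.~S.~Narasimhan and S.~Ramanan \cite{NR78}, which have anti-canonical degree $2r$ (Definition \ref{d.Hecke}). J.-M.~Hwang showed that Hecke curves have minimal degree in rank two \cite{Hw00} and asked about higher rank \cite{Hw02}. For $g\geq3$, X.~Sun proved that the rational curves of minimal degree through a general point of $M$ are exactly the Hecke curves \cite{Sun05}. We consider the following questions.

\begin{question}
\label{q.main}
\leavevmode
\begin{enumerate}
\item\label{i.q-Hecke} What are the minimal rational components of $M$? Do they always consist of Hecke curves, including in genus two?
\item\label{i.q-linear} Let $X$ be a Fano manifold of Picard number one which is not a projective space. Does the non-linearity conjecture hold for $X$ once $\dim\cC_x$ is large enough, at least for a suitable choice of $\cK$?
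\end{enumerate}
\end{question}

\subsection{Main results}

If $(g,r)=(2,2)$, then $M$ is an intersection of two quadrics in $\bP^5$ \cite{New68}. We leave this classical case aside and assume throughout that $(g,r)\neq(2,2)$.

\begin{defn}
The moduli space $M$ is called exceptional if $g=2$ and $d\equiv\pm1\pmod r$.
\end{defn}

\begin{thm}
\label{t.unique}
The Fano manifold $M$ has exactly one minimal rational component $\cK$.
\begin{enumerate}
\item\label{i.non-exc} If $M$ is not exceptional, then $\cK$ has anti-canonical degree $2r$, and its members through a general point are exactly the Hecke curves through that point.
\item\label{i.exc} If $M$ is exceptional, then $\cK$ has anti-canonical degree $2r-2$. In particular, the Hecke curves do not form a minimal rational component.
\end{enumerate}
\end{thm}

This answers Question \ref{q.main}\,\ref{i.q-Hecke}. For $g\geq3$ the description of the curves of minimal degree is Sun's theorem, and what is new is that no minimal rational component of larger degree exists. In genus two, the value of the minimal degree can also be read off from the degree formula of \cite{Sun05} and the bound of \cite{Lan83}. Our proof does not compare degrees. We show instead that every rational curve through a general point can be degenerated, keeping the point fixed, to a cycle containing a curve of Hecke modifications (Proposition \ref{p.degeneration}).

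Our second theorem describes the exceptional case.

\begin{thm}
\label{t.linear}
Assume that $M$ is exceptional, and let $x\in M$ be a general point. Then there exist $r^2$ submanifolds $\Pi_1,\dots,\Pi_{r^2}$ of $M$ through $x$ such that
\begin{enumerate}
\item each $\Pi_i$ is isomorphic to $\bP^{2r-3}$ and has trivial normal bundle, and
\item the members of $\cK$ through $x$ are exactly the lines through $x$ in the $\Pi_i$'s, and
\item $T_x\Pi_i\cap T_x\Pi_j=0$ for $i\neq j$.
\end{enumerate}
Thus $\cC_x\subset\bfP(T_xM)\cong\bP^{r^2-2}$ is a disjoint union of $r^2$ linear subspaces of dimension $2r-4$.
\end{thm}

Here a line of $\Pi_i$ means a line of the projective space $\bP^{2r-3}$. The $\Pi_i$'s are the spaces of extensions attached to the $r^2$ maximal line subbundles of a general bundle of degree $r-1$. Lines in spaces of extensions are a standard source of rational curves on $M$, see \cite{Ram73,Sun05,MS09,MT20}. The special feature of the exceptional case is that these spaces cover $M$ and at the same time contain no unstable bundle. Letting $r$ vary, we obtain a negative answer to Question \ref{q.main}\,\ref{i.q-linear}.

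\begin{cor}
\label{c.unbounded}
For every even integer $p\geq2$, there exists a Fano manifold of Picard number one, not a projective space, which has a unique minimal rational component and whose VMRT is linear of dimension $p$, with $(p/2+2)^2$ connected components.
\end{cor}

\subsection{Organization of the paper}

Section \ref{s.preliminaries} collects what we need on rational curves and on subsheaves of a general stable bundle. In \S\,\ref{s.Hecke} we study pencils of Hecke modifications and degenerate an arbitrary rational curve to one of them; the non-exceptional case of Theorem \ref{t.unique} follows in \S\,\ref{ss.proof-non-exc}. In \S\,\ref{s.genus-two} we construct the projective spaces $\Pi_i$, and we finish the proofs of Theorems \ref{t.unique} and \ref{t.linear} in \S\,\ref{ss.proof-exc}.

\subsection{Conventions and notations}

The base field is $\bC$. For a vector space or a vector bundle $V$, we write $\bfP(V)$ for the space of one-dimensional subspaces. The fiber of a bundle $E$ at a point $c$ is $E_c$, and $\sEnd_0E$ is the bundle of traceless endomorphisms. The degree of a curve in a Fano manifold, or of a morphism from $\bP^1$ to it, always means the anti-canonical degree.

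\section{Preliminaries}
\label{s.preliminaries}

\subsection{Minimal rational components}
\label{ss.components}

We refer to \cite[\S\,II.2 and \S\,II.3]{Kol96} and \cite{HM04} for the following facts. Let $X$ be a Fano manifold. It has at least one minimal rational component. Let $\cK$ be one, of degree $\delta$, and let $x\in X$ be a general point. Denote by $\cK_x$ the fiber over $x$ of the evaluation map of the universal family. Its points are the classes of the morphisms $f\colon(\bP^1,0)\to(X,x)$ which are birational onto a member of $\cK$. All these morphisms are free, and $\cK_x$ is smooth and projective of pure dimension $\delta-2$.

A free morphism is a smooth point of $\Hom(\bP^1,X)$, so it lies on only one irreducible component. This gives the following statement.

\begin{lem}
\label{l.one-component}
Let $(f_t)_{t\in T}$ be a family of morphisms $\bP^1\to X$ over an irreducible variety $T$. If one $f_t$ defines a point of $\cK_x$, then every $f_t$ which is birational onto its image parametrizes a member of $\cK$.
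\end{lem}

The properness of $\cK_x$ will be used in the following form.

\begin{lem}
\label{l.limit}
Let $W\to T$ be a surjective morphism from an irreducible projective surface to a smooth projective curve, and let $\psi\colon W\dashrightarrow X$ be a rational map. Assume that over a dense open subset $T^\circ\subset T$, the surface $W$ is a $\bP^1$-bundle with a section, and that $\psi$ is regular there and induces a morphism $\gamma\colon T^\circ\to\cK_x$. Let $B$ be an irreducible curve in a fiber of $W\to T$ which meets the domain of $\psi$ and is not contracted by $\psi$. Then $\overline{\psi(B)}$ is the curve underlying a point of $\cK_x$ in the closure of $\gamma(T^\circ)$.
\end{lem}

\begin{proof}
After replacing $W$ by a resolution of the graph of $\psi$, and $B$ by a curve dominating it, we may assume that $\psi$ is a morphism. The cycles $\psi_*[W_t]$ define a morphism $T\to\Chow(X)$. Since $\cK_x$ is projective, $\gamma$ extends to $T$. Its composition with $\cK_x\to\Chow(X)$ agrees with the previous morphism on $T^\circ$, hence everywhere. So each $\psi_*[W_t]$ is the integral curve underlying $\gamma(t)$. For the fiber containing $B$, the support of this cycle contains $\psi(B)$.
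\end{proof}

\subsection{Moduli spaces of vector bundles}

Since $r$ and $d$ are coprime, there is a universal bundle $\cU$ on $C\times M$, and $T_M\cong R^1p_*\sEnd_0\,\cU$, where $p$ is the projection to $M$. For a coherent sheaf $A$ on $C$, we set
\[
s(A)\coloneqq d\rk A-r\deg A.
\]
The function $s$ is additive in short exact sequences. A bundle $E$ of rank $r$ and degree $d$ has $s(E)=0$, and it is stable if and only if $s(A)>0$ for all subsheaves $A$ with $0<\rk A<r$. The next lemma is a special case of the degree formula of \cite{Sun05}.

\begin{lem}
\label{l.degree}
Let $f\colon\bP^1\to M$ be defined by a bundle $\cF$ on $C\times\bP^1$ which fits into an exact sequence
\[
0\longrightarrow A\boxtimes\cO_{\bP^1}(1)\longrightarrow\cF\longrightarrow B\boxtimes\cO_{\bP^1}\longrightarrow0,
\]
where $A$ and $B$ are coherent sheaves on $C$. Then $f$ has degree $2s(A)$.
\end{lem}

\begin{proof}
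The Grothendieck--Riemann--Roch theorem gives
\[
\deg f^*T_M=-\operatorname{ch}_2(\sEnd\,\cF)=c_1(\cF)^2-2r\operatorname{ch}_2(\cF).
\]
By the exact sequence, $c_1(\cF)^2=2d\rk A$ and $\operatorname{ch}_2(\cF)=\deg A$.
\end{proof}

\subsection{Subsheaves of a general bundle}

The following lemma is well known (see \cite{Lan83} and \cite{Hol04}). We recall the argument.

\begin{lem}
\label{l.general}
There exists a dense open subset $M^\circ\subset M$ with the following property. If $[E]\in M^\circ$ and $A\subset E$ is a subbundle of rank $k$ with $0<k<r$, then
\[
s(A)\geq k(r-k)(g-1),
\]
and equality implies $\Hom(A,E/A)=0$.
\end{lem}

\begin{proof}
By stability, it suffices to treat the finitely many ranks and degrees for which $0<s(A)\leq k(r-k)(g-1)$. Let $Z\to M$ be the corresponding relative Quot scheme of $\cU$. We stratify $Z_{\mathrm{red}}$ by smooth varieties and apply generic smoothness to each stratum. This gives a dense open subset $M^\circ$ over which the tangent map of $Z\to M$ is surjective at every point. Hence for $[E]\in M^\circ$, the obstruction map
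\[
H^1(C,\sEnd_0E)\longrightarrow \Ext^1(A,E/A)
\]
vanishes. This map is also surjective, since it is induced by the surjection $\sEnd_0E\to\sHom(A,E/A)$. So $\Ext^1(A,E/A)=0$, and the Riemann--Roch theorem yields
\[
\dim\Hom(A,E/A)=s(A)-k(r-k)(g-1).\qedhere
\]
\end{proof}

\begin{lem}
\label{l.numerical}
Let $[E]\in M^\circ$, and let $A\subset E$ be a subsheaf with $0<\rk A<r$.
\begin{enumerate}
\item\label{i.half} We have $2s(A)>r$.
\item\label{i.big} If $M$ is not exceptional, then $s(A)>r$.
\item\label{i.small} If $g=2$ and $d=r-1$, then either $s(A)>r$, or $A$ is a line subbundle of degree zero.
\end{enumerate}
\end{lem}

\begin{proof}
Set $k=\rk A$, and let $\bar A$ be the saturation of $A$. By Lemma \ref{l.general},
\[
s(A)\geq s(\bar A)\geq k(r-k)(g-1)\geq(r-1)(g-1).
\]
As $(g,r)\neq(2,2)$, this proves \ref{i.half}. Suppose that $s(A)\leq r$. Since $s(A)\equiv kd\not\equiv0\pmod r$, we have $s(A)\leq r-1$. Therefore $g=2$, $A=\bar A$, $k\in\{1,r-1\}$ and $s(A)=r-1$. If $k=1$, then $d\equiv-1\pmod r$, and if $k=r-1$, then $d\equiv1\pmod r$. This proves \ref{i.big}. If $d=r-1$, the second case is impossible because $r\geq3$. So $k=1$ and $\deg A=0$.
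\end{proof}

\section{Hecke pencils}
\label{s.Hecke}

In this section we fix a point $x=[E]\in M^\circ$.

\subsection{Hecke pencils and Hecke curves}

We recall the construction of \cite{NR78}, allowing unstable members. Let $\Phi$ be the variety of triples $\phi=(c,\ell,H)$, where $c\in C$ and $\ell\subset H\subset E_c$ are a line and a hyperplane. It is an irreducible projective manifold of dimension $2r-2$. For $\phi\in\Phi$, let $E^-\subset E$ be the sheaf of sections whose value at $c$ lies in $H$, and let $E^+\subset E(c)$ be the sheaf of sections whose polar part at $c$ has direction $\ell$. Then
\[
E^-\subset E\subset E^+,
\]
and both inclusions have colength one. As $\ell\subset H$, we have $E^+(-c)\subset E^-$. So $E^+/E^-$ is a two-dimensional vector space supported at $c$, and the line
\[
P_\phi\coloneqq\bfP(E^+/E^-)
\]
parametrizes the sheaves $F$ with $E^-\subsetneq F\subsetneq E^+$. They are bundles of rank $r$ and determinant $\xi$. We denote by $o\in P_\phi$ the point corresponding to $E$. The stable members define a rational map to $M$, which extends to a morphism
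\[
h_\phi\colon P_\phi\longrightarrow M.
\]

\begin{defn}
\label{d.Hecke}
We call $P_\phi$ a Hecke pencil and we set $\Gamma_\phi\coloneqq h_\phi(P_\phi)$. The triple $\phi$ is called stable if all the members of $P_\phi$ are stable, and in this case $\Gamma_\phi$ is called a Hecke curve through $x$.
\end{defn}

\begin{lem}
\label{l.hom}
For every $\phi\in\Phi$, the space $\Hom(E,E^+)$ is spanned by the inclusion $\iota$.
\end{lem}

\begin{proof}
Suppose that $u\colon E\to E^+$ is not a multiple of $\iota$. For $\lambda\in\bC$, the determinant of $u-\lambda\iota$ lies in $H^0(C,\cO_C(c))\cong\bC$, and it is a polynomial of degree $r$ in $\lambda$. Replacing $u$ by $u-\lambda\iota$ for a root $\lambda$, we may assume that $0<\rk u<r$. Let $K$ and $I$ be the kernel and the image of $u$. Then $s(K)+s(I)=0$. Since $I\cap E$ has colength at most one in $I$, we obtain
\[
s(K)+s(I\cap E)\leq s(K)+s(I)+r=r.
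\]
This contradicts Lemma \ref{l.numerical}\,\ref{i.half}.
\end{proof}

\begin{lem}
\label{l.Hecke}
Let $\phi\in\Phi$.
\begin{enumerate}
\item\label{i.immersive} The differential of $h_\phi$ at $o$ is non-zero. In particular, $\Gamma_\phi$ is a curve.
\item\label{i.finite} The resulting morphism $\tau\colon\Phi\to\bfP(T_xM)$ is finite.
\item\label{i.stable} If $\phi$ is stable, then $h_\phi$ is birational onto $\Gamma_\phi$, and $\Gamma_\phi$ is smooth at $x$ and has degree $2r$.
\end{enumerate}
\end{lem}

\begin{proof}
The tangent space $T_oP_\phi=\Hom(E/E^-,E^+/E)$ is a subspace of $\Hom(E,E^+/E)$. Up to sign, the Kodaira--Spencer map is the restriction of the connecting homomorphism
\[
\Hom(E,E^+/E)\longrightarrow\Ext^1(E,E),
\]
which is injective by Lemma \ref{l.hom}. This proves \ref{i.immersive}.

We have $T_oP_\phi=\Hom(E_c/H,\ell)\otimes T_{C,c}$. These lines embed $\Phi$ into $\bfP(\sEnd\,E\otimes T_C)$, and $\tau^*\cO(-1)$ is the restriction of the tautological subbundle. The bundle $\sEnd\,E\otimes K_C$ is semistable of positive degree, so it is ample by \cite{Har71}. Hence $\tau^*\cO(1)$ is ample, which proves \ref{i.finite}.

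Assume that $\phi$ is stable. By Lemma \ref{l.hom}, no member of $P_\phi$ other than $E$ is isomorphic to $E$. Together with \ref{i.immersive}, this shows that $h_\phi^{-1}(x)$ is the reduced point $o$. So $h_\phi$ is birational onto $\Gamma_\phi$ and $\Gamma_\phi$ is smooth at $x$. After a twist by $\cO_{P_\phi}(1)$, the tautological family on $C\times P_\phi$ is an extension of $\cO_c\boxtimes\cO_{P_\phi}$ by $E^-\boxtimes\cO_{P_\phi}(1)$, where $\cO_c$ is the structure sheaf of the point $c$. As $s(E^-)=r$, the degree is $2r$ by Lemma \ref{l.degree}.
\end{proof}

\subsection{Degeneration to a Hecke pencil}

Performing Hecke modifications along a rational curve, we place it in a ruled surface on which it can be bent and broken.

\begin{prop}
\label{p.degeneration}
Let $\cK$ be a minimal rational component of $M$, and assume that $x$ is general. Then every connected component of $\cK_x$ contains a point whose underlying curve is $\Gamma_\phi$ for some $\phi\in\Phi$.
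\end{prop}

\begin{proof}
Let $f\colon(\bP^1,0)\to(M,x)$ be a point of $\cK_x$, and let $\cE$ be the pull-back of $\cU$ to $C\times\bP^1$. Suppose that the restriction of $\cE$ to every $\{c\}\times\bP^1$ has the form $\cO(a)^{\oplus r}$. Then $a$ does not depend on $c$, and $\cE\cong V\boxtimes\cO(a)$ for a bundle $V$ on $C$. This is impossible, since $f$ is not constant. So there exists $c\in C$ such that, on $D\coloneqq\{c\}\times\bP^1$,
\[
\cE|_D\cong\bigoplus_{i=1}^r\cO(a_i),\qquad a_1\geq\dots\geq a_r,\qquad m\coloneqq a_1-a_r\geq1.
\]
Consider the subbundles $\cL\coloneqq\cO(a_1)$ and $\cH\coloneqq\bigoplus_{i<r}\cO(a_i)$, so that $\cL\subset\cH$. Let $\cE^-$ be the kernel of $\cE\to\cE|_D/\cH$, and let $\cE^+\subset\cE(D)$ be the inverse image of $\cL\otimes\cO_D(D)$. As $\cO_D(D)$ is trivial, the quotient $\cP\coloneqq\cE^+/\cE^-$ is a bundle of rank two on $D\cong\bP^1$, with an exact sequence
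\[
0\longrightarrow\cE/\cE^-\cong\cO(a_r)\longrightarrow\cP\longrightarrow\cE^+/\cE\cong\cO(a_1)\longrightarrow0.
\]

The ruled surface $S\coloneqq\bfP(\cP)\to\bP^1$ parametrizes a family of bundles on $C$ of rank $r$ and determinant $\xi$. On the open subset $S^\circ$ of stable members we get a morphism $\psi\colon S^\circ\to M$. By construction,
\begin{itemize}
\item the subbundle $\cE/\cE^-$ defines a section $\sigma\subset S^\circ$ with $\psi|_\sigma=f$ and $\sigma^2=m$, and
\item the fiber $S_0$ over $0$ is the Hecke pencil $P_\phi$ for $\phi=(c,\cL_0,\cH_0)$, and it meets $\sigma$ at $o$.
\end{itemize}
Since $H^1(S,\cO_S)=0$, we have $h^0(S,\cO_S(\sigma))=m+2\geq3$, whereas $h^0(S_0,\cO_{S_0}(\sigma))=2$. Hence some $\sigma'\in|\sigma|$ contains $S_0$. Let $T\cong\bP^1$ be the pencil spanned by $\sigma$ and $\sigma'$. It has no fixed component, and all its members pass through $o$.

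For $t$ in an open neighborhood $T^\circ$ of $[\sigma]$, the member $\sigma_t$ is a section contained in $S^\circ$ and $\psi|_{\sigma_t}$ is birational onto its image. By Lemma \ref{l.one-component}, the pointed maps $(\sigma_t,o)\to(M,x)$ define a morphism $T^\circ\to\cK_x$ whose image contains $f$. We apply Lemma \ref{l.limit} to the incidence surface $W\subset S\times T$ and to the curve $B=S_0\times\{[\sigma']\}$. This curve is not contracted by Lemma \ref{l.Hecke}\,\ref{i.immersive}, and the closure of its image is $\Gamma_\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{t.unique} in the non-exceptional case}
\label{ss.proof-non-exc}

We first locate the unstable members of Hecke pencils.

\begin{lem}
\label{l.unstable-member}
Let $F$ be a member of $P_\phi$, and let $A\subset F$ be a subsheaf with $0<\rk A<r$ and $s(A)\leq0$. Then $A\cap E$ has colength one in $A$, and $s(A\cap E)\leq r$.
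\end{lem}

\begin{proof}
As $A\subset E^+$, the colength is at most one. It is not zero because $E$ is stable. So $s(A\cap E)=s(A)+r\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.unique} when $M$ is not exceptional]
Let $\cK$ be a minimal rational component, and let $x$ be general. By Lemma \ref{l.unstable-member} and Lemma \ref{l.numerical}\,\ref{i.big}, every $\phi\in\Phi$ is stable. By Proposition \ref{p.degeneration}, some Hecke curve through $x$ is a member of $\cK$. Thus $\cK$ has degree $2r$. Since $\Phi$ is irreducible, Lemma \ref{l.one-component} shows that all Hecke curves through $x$ are members of $\cK$. Any two minimal rational components therefore have a free member in common, so they are equal.

The pointed maps $h_\phi$ define a morphism $\Phi\to\cK_x$, which is finite by Lemma \ref{l.Hecke}\,\ref{i.finite}. Both sides are smooth and projective of dimension $2r-2$, so its image is a connected component. By Proposition \ref{p.degeneration}, and because Hecke curves are smooth at $x$, this image meets every connected component of $\cK_x$. Hence it is all of $\cK_x$.
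\end{proof}

\section{Projective spaces in exceptional moduli spaces}
\label{s.genus-two}

Let $M$ be exceptional. Dualizing and tensoring by a line bundle induce isomorphisms of moduli spaces, so throughout this section we assume
\[
g=2,\qquad r\geq3,\qquad d=r-1.
\]

\subsection{Spaces of extensions}

Let $Q$ be a stable bundle of rank $r-1$ and degree $r-1$, and set $L\coloneqq\xi\otimes(\det Q)^{-1}$. Then $\deg L=0$ and $s(L)=r-1$. Comparing slopes gives $\Hom(Q,L)=0$. By the Riemann--Roch theorem,
\[
\dim V_Q=2r-2,\quad\text{where } V_Q\coloneqq\Ext^1(Q,L),\qquad\text{and}\qquad\chi(\sHom(L,Q))=0.
\]
On $C\times\bfP(V_Q)$ we have the universal extension
\begin{equation}
\label{e.universal}
0\longrightarrow L\boxtimes\cO(1)\longrightarrow\cF\longrightarrow Q\boxtimes\cO\longrightarrow0.
\end{equation}

\begin{lem}
\label{l.all-stable}
Every non-split extension $F$ of $Q$ by $L$ is stable. Hence $\cF$ defines a morphism
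\[
\nu_Q\colon\bfP(V_Q)\cong\bP^{2r-3}\longrightarrow M,
\]
and its restriction to any line has degree $2r-2$.
\end{lem}

\begin{proof}
Every non-zero subsheaf $L'\subset L$ has $s(L')\geq r-1$. Since $Q$ is stable of slope one, every non-zero subsheaf $Q'\subsetneq Q$ has $\deg Q'\leq\rk Q'-1$, and so
\[
s(Q')\geq(r-1)\rk Q'-r(\rk Q'-1)=r-\rk Q'>0.
\]
Let $A\subset F$ be a subsheaf with $0<\rk A<r$, and let $Q'$ be its image in $Q$. If $Q'=Q$, then $A\cap L=0$ for reasons of rank, and $A$ splits the extension. Therefore $Q'\neq Q$, and $s(A)=s(A\cap L)+s(Q')>0$. The last statement follows from Lemma \ref{l.degree}.
\end{proof}

We denote the image of $\nu_Q$ by $\Pi_Q$.

\begin{prop}
\label{p.embedding}
If $\Hom(L,Q)=0$, then $\nu_Q$ is a closed embedding with trivial normal bundle.
\end{prop}

\begin{proof}
As $\Hom(L,Q)=0$, an isomorphism between two extensions of $Q$ by $L$ preserves $L$. It acts by scalars on $L$ and on the stable bundle $Q$, so the two extension classes are proportional. Thus $\nu_Q$ is injective.

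Let $\cB\subset\sEnd_0\cF$ be the subbundle of endomorphisms preserving $L\boxtimes\cO(1)$. We have two exact sequences
\begin{gather*}
0\longrightarrow\cB\longrightarrow\sEnd_0\cF\longrightarrow\sHom(L,Q)\boxtimes\cO(-1)\longrightarrow0,\\
0\longrightarrow\sHom(Q,L)\boxtimes\cO(1)\longrightarrow\cB\longrightarrow\sEnd\,Q\boxtimes\cO\longrightarrow0.
\end{gather*}
The bundle $\sHom(L,Q)$ has no sections and has Euler characteristic zero, so it has no cohomology. Writing $p$ for the projection to $\bfP(V_Q)$, the first sequence gives $p_*\cB=0$ and $R^1p_*\cB\cong\nu_Q^*T_M$. The second one then gives an exact sequence of vector bundles
\[
0\longrightarrow\cO\longrightarrow V_Q\otimes\cO(1)\stackrel{\kappa}{\longrightarrow}\nu_Q^*T_M\longrightarrow H^1(C,\sEnd\,Q)\otimes\cO\longrightarrow0.
\]
If the class of an extension $F$ is varied in the direction $v\in V_Q$, the Kodaira--Spencer class is the image of $v$ in $H^1(C,\sEnd_0F)$. So $\kappa$ is the composition of the Euler surjection $V_Q\otimes\cO(1)\to T_{\bfP(V_Q)}$ with $d\nu_Q$. It follows that $d\nu_Q$ has rank $2r-3$ everywhere and that its cokernel is trivial.
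\end{proof}

\begin{lem}
\label{l.finite-intersection}
Let $Q$ and $Q'$ be stable bundles of rank $r-1$ and degree $r-1$, with associated line bundles $L$ and $L'$. If $L\not\cong L'$, then $\Pi_Q\cap\Pi_{Q'}$ is finite.
\end{lem}

\begin{proof}
Otherwise there exist a smooth projective curve $B$ and a non-constant morphism $B\to M$ which lifts to both $\bfP(V_Q)$ and $\bfP(V_{Q'})$. Let $\cU_B$ be the pull-back of $\cU$ to $C\times B$. It agrees with the pull-back of \eqref{e.universal} up to a twist by a line bundle on $B$. So we have an exact sequence
\[
0\longrightarrow L\boxtimes N_1\longrightarrow\cU_B\longrightarrow Q\boxtimes N_2\longrightarrow0
\]
with $\deg N_1>\deg N_2$. On each curve $\{c\}\times B$, the subbundle $L\boxtimes N_1$ restricts to the maximal destabilizing subbundle of $\cU_B$. The same holds for the subbundle $L'\boxtimes N_1'$ obtained from $Q'$. Hence the two subbundles coincide and $L\cong L'$, a contradiction.
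\end{proof}

\subsection{Maximal line subbundles}

Let $[E]\in M^\circ$. A line subbundle $L\subset E$ of degree zero will be called \emph{maximal}. The count in the next lemma is a case of the formula $r^g$ of \cite{Oxb00} and \cite{OT02}; see also \cite{Hol04}.

\begin{lem}
\label{l.maximal}
The bundle $E$ has exactly $r^2$ maximal line subbundles, and they are pairwise non-isomorphic. For each of them, the quotient $Q=E/L$ is stable and $\Hom(L,Q)=0$.
\end{lem}

\begin{proof}
Let $L$ be maximal. As $s(L)=r-1$, Lemma \ref{l.general} gives $\Hom(L,Q)=0$, and hence $\Hom(L,E)=\bC$. So distinct maximal subbundles are not isomorphic. Let $Q'\subset Q$ be a subbundle with $0<\rk Q'<r-1$. By Lemma \ref{l.numerical}\,\ref{i.small}, applied to its inverse image in $E$, we have $s(Q')+r-1>r$. Thus $s(Q')>0$ and $\deg Q'<\rk Q'$. So $Q$ is stable.

We recall the count. Over the Jacobian $\Pic^0(C)$, the cohomology of $E\otimes L^{-1}$ is computed by a map of vector bundles $W_0\to W_1$ with
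\[
\rk W_1-\rk W_0=1\qquad\text{and}\qquad c(W_1-W_0)=\exp(r\theta),
\]
where $\theta$ is the principal polarization. A non-zero map from a line bundle of degree zero to $E$ is a subbundle by stability. So the map $W_0\to W_1$ fails to be injective exactly at the maximal line subbundles, and its kernel there has dimension one. Its degeneracy scheme is therefore the Quot scheme of maximal line subbundles, whose tangent spaces $\Hom(L,Q)$ vanish. By the Porteous formula, it consists of $c_2(W_1-W_0)=r^2\theta^2/2=r^2$ reduced points.
\end{proof}

Let $L_1,\dots,L_{r^2}$ be the maximal line subbundles of $E$, and set
\[
\Pi_i\coloneqq\Pi_{E/L_i}.
\]
By Proposition \ref{p.embedding}, each $\Pi_i$ is a submanifold through $x=[E]$, isomorphic to $\bP^{2r-3}$, with trivial normal bundle.

\begin{lem}
\label{l.disjoint}
If $x$ is general, then $T_x\Pi_i\cap T_x\Pi_j=0$ for $i\neq j$.
\end{lem}

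\begin{proof}
Let $N\to M^\circ$ be the scheme of triples $(E,L,L')$, where $L\neq L'$ are maximal line subbundles of $E$. After shrinking $M^\circ$, it is a finite \'etale cover. Let $U$ be the moduli space of stable bundles of rank $r-1$ and degree $r-1$, and consider
\[
(q,q')\colon N\longrightarrow U\times U,\qquad(E,L,L')\longmapsto([E/L],[E/L']).
\]
By Lemmas \ref{l.finite-intersection} and \ref{l.maximal}, this morphism has finite fibers. Shrinking $M^\circ$ again, we may assume that its differential is everywhere injective.

Identify a small analytic neighborhood of $(E,L_i,L_j)$ in $N$ with a neighborhood of $x$ in $M$. Along $\Pi_i$, the first subbundle is the one given by \eqref{e.universal}, so $q$ is constant on $\Pi_i$. Likewise $q'$ is constant on $\Pi_j$. Thus $T_x\Pi_i\cap T_x\Pi_j$ lies in the kernel of $d(q,q')$.
\end{proof}

\subsection{Hecke pencils with an unstable member}

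We return to the notation of \S\,\ref{s.Hecke}.

\begin{lem}
\label{l.unstable-pencil}
A triple $\phi=(c,\ell,H)\in\Phi$ fails to be stable if and only if $\ell=(L_i)_c$ for some $i$. In this case $\Gamma_\phi$ is a line of $\Pi_i$ through $x$.
\end{lem}

\begin{proof}
Let $A$ be a destabilizing subsheaf of a member of $P_\phi$. By Lemma \ref{l.unstable-member} and Lemma \ref{l.numerical}\,\ref{i.small}, we have $A\cap E=L_i$ for some $i$, and $A=L_i(c)$. The inclusion $L_i(c)\subset E^+$ means that $\ell=(L_i)_c$.

Conversely, assume $\ell=L_c$ with $L=L_i$, and set $Q=E/L$. Choose a local coordinate $z$ at $c$ and a local frame $e_1,\dots,e_r$ of $E$ such that $e_1$ generates $L$ and $e_1,\dots,e_{r-1}$ span $H$ at $c$. Then $E^+/E^-$ has the basis $e_r$, $z^{-1}e_1$. The member $E^-+L(c)$ of $P_\phi$ contains a line bundle of degree one, so it is unstable. The other members are the bundles $F_t$, $t\in\bC$, which agree with $E$ outside $c$ and have the local frame
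\[
e_1,\ \dots,\ e_{r-1},\ e_r+tz^{-1}e_1.
\]
Each $F_t$ is an extension of $Q$ by $L$. These frames give local splittings near $c$ which depend affine-linearly on $t$, while a splitting over $C\setminus\{c\}$ can be chosen independently of $t$. So the class of $F_t$ in $V_Q$ has the form $v+tw$, where $v$ is the class of $E$. The vectors $v$ and $w$ are linearly independent, because $h_\phi$ is not constant. Hence $\Gamma_\phi$ is the image under $\nu_Q$ of the line through $[v]$ and $[w]$.
\end{proof}

\subsection{Proofs of Theorems \ref{t.unique} and \ref{t.linear}}
\label{ss.proof-exc}

\begin{proof}[Proof of Theorem \ref{t.unique} when $M$ is exceptional]
Let $\cK$ be a minimal rational component, and let $x$ be general. By Lemma \ref{l.unstable-pencil}, the stable triples form a dense open subset $\Phi^{\mathrm{st}}\subsetneq\Phi$.

We claim that no Hecke curve through $x$ is a member of $\cK$. Suppose that one is. Then $\cK$ has degree $2r$, and by Lemma \ref{l.one-component} the maps $h_\phi$ define a morphism $\Phi^{\mathrm{st}}\to\cK_x$. Choose a smooth projective curve $T\to\Phi$ whose image meets $\Phi^{\mathrm{st}}$ and contains a point $\phi_0\notin\Phi^{\mathrm{st}}$. The Hecke pencils form a ruled surface over $T$. Applying Lemma \ref{l.limit} to this surface and to the fiber $B=P_{\phi_0}$, we find that $\Gamma_{\phi_0}$ is a member of $\cK$. However, $\Gamma_{\phi_0}$ has degree $2r-2$ by Lemma \ref{l.unstable-pencil}, Lemma \ref{l.all-stable} and Proposition \ref{p.embedding}. This contradiction proves the claim.

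Proposition \ref{p.degeneration} and Lemma \ref{l.unstable-pencil} now give the following statement:
\begin{equation}
\label{e.line}
\text{every connected component of $\cK_x$ contains a line of some $\Pi_i$ through $x$.}
\end{equation}
In particular, $\cK$ has degree $2r-2$.

All stable bundles $Q$ of rank $r-1$ and degree $r-1$ occur in one family over an irreducible variety. As $\Hom(Q,L)=0$, the spaces $V_Q$ form a vector bundle over this variety. So the restrictions of the morphisms $\nu_Q$ to parametrized lines form an irreducible family of morphisms $\bP^1\to M$. By \eqref{e.line} and Lemma \ref{l.one-component}, every line of every $\Pi_i$ is a member of $\cK$. Any two minimal rational components therefore have a free member in common, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.linear}]
The first statement follows from Lemma \ref{l.maximal} and Proposition \ref{p.embedding}, and the third one is Lemma \ref{l.disjoint}. We have just seen that the lines of $\Pi_i$ through $x$ are members of $\cK$. They define an injective morphism
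\[
\bfP(T_x\Pi_i)\cong\bP^{2r-4}\longrightarrow\cK_x.
\]
Since $\cK_x$ is smooth of pure dimension $2r-4$, the image is a connected component. By \eqref{e.line}, every connected component arises in this way. This proves the second statement, and
\[
\cC_x=\bigsqcup_{i=1}^{r^2}\bfP(T_x\Pi_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.unbounded}]
Take $g=2$, $r=p/2+2$ and $d=r-1$, and apply Theorems \ref{t.unique} and \ref{t.linear}. The manifold $M$ is not a projective space, because its VMRT is disconnected.
\end{proof}

\end{document}
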